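\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{palatino}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Kowalewski's conditions and the origin of the algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magri's separability conditions reduce commuting flows to quadratures
containing arbitrary analytic functions, whose algebraicity has to be
assumed. We prove it, in any dimension, from a weak form of Kowalewski's
requirement of meromorphy. If a separation coordinate depends on all the
complex times and is an algebroid function of them, its quadratures are
Abelian integrals. If all the coordinates have this property, the flows are
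linear on a commutative algebraic group. For two degrees of freedom we find,
for every number of branches, the largest possible genus of the separation
curves.
\end{abstract}

\section{Introduction}

This paper takes up an assumption made by F.~Magri in his commentary
\cite{Mag} on Kowalewski's memoir of 1889 \cite{Kow}. The assumption lies
between the first two sections of the memoir.

In the first section Kowalewski looks for the rigid bodies whose motion is
meromorphic in the complex time, and finds her top. In the second she
introduces two coordinates in which the motion is described by Abelian
integrals on a curve of genus two. Magri explained these coordinates by
differential geometry. For two commuting vector fields he found a
second-order criterion of separability, the \emph{dual Levi Civita
conditions}, and a first-order one, the \emph{Kowalewski conditions}. The
latter lead to the quadratures
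\begin{equation}\label{two}
dz_1=\frac{w_1\,dw_1}{\psi_1(w_1)}+\frac{w_2\,dw_2}{\psi_2(w_2)},\qquad
dz_2=\frac{dw_1}{\psi_1(w_1)}+\frac{dw_2}{\psi_2(w_2)},
\end{equation}
where $z_1,z_2$ are the times of the two flows. The conditions are local, and
they leave $\psi_1$ and $\psi_2$ arbitrary. To reach algebraic curves one has
to assume that these functions are algebraic, as is done in the proof of
Proposition~5 of \cite{Mag}. The relation between the differential and the
algebraic points of view is left there as a subject for further study.

The method has been developed in \cite{MS,Mag2,FMS,PS}, and the curves have
been computed in several examples. The Clebsch system is the most instructive
one for us. Fedorov, Magri and Skrypnyk \cite{FMS} obtain quadratures of the
form (\ref{two}) on two different curves of genus three, and to each point of
the invariant torus there correspond eight pairs $(w_1,w_2)$. Thus even the
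symmetric functions of useful separation coordinates need not be
single-valued. A general theory must allow finitely many branches.

The classical results on inversion start from algebraic data. Jacobi's
theorem, and its extension by Rosenlicht \cite{Ros}, start from an algebraic
curve. Painlev\'e \cite{Pai} starts from an algebraic addition theorem. Fuchs
\cite{Fu} asked when sums of integrals such as (\ref{two}) have a
single-valued inversion, the integrands being solutions of a linear
differential equation with rational coefficients. The theorem of Lie and
Wirtinger (see \cite{Lit}) does produce an algebraic curve from analytic
data, but it requires two different representations of one hypersurface as a
sum of curves.

\bigskip
Here nothing is assumed on the integrands, on their domains, or on the leaf
carrying the flows. We only require that a coordinate be \emph{algebroid},
that is, a root of a polynomial whose coefficients are meromorphic functions
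of the $n$ times on $\C^n$. There are three results.
\begin{itemize}
\item If one separation coordinate is algebroid, and no constant combination
of the vector fields annihilates it, then its quadratures are Abelian
integrals (Proposition~\ref{main}). The second hypothesis cannot be dropped.
\item If this holds for all the coordinates, the quadratures are the sum map
of $n$ algebraic curves in a commutative algebraic group, and conversely
(Proposition~\ref{group}). For the Kowalewski conditions it is enough that one
root be algebroid (Proposition~\ref{kow}). So the algebraicity assumed in
\cite{Mag} becomes a theorem.
\item For $n=2$ and a root with $d$ branches, the largest possible genus of
the curves is $2,2,5$ for $d=2,3,4$, and $\frac12(d-1)(d-2)$ for every other
$d$ (Proposition~\ref{genus}).
\end{itemize}
To our knowledge these statements are new. The main step is to find a family
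of symmetric correspondences on the Riemann surface of the integrands, which
a priori may have infinite genus. The correspondences act on square
integrable differentials by operators that are both self-adjoint and
holomorphic in the parameters, hence constant. This is an analogue of the
classical rigidity of correspondences on a compact curve. We combine it with
ideas of Royden \cite{Roy} and Heins \cite{Hei} on open Riemann surfaces.

The plan is the following. Sec.~2 recalls Magri's conditions and writes them
for any $n$. Sec.~3 attaches a Riemann surface, an involution and an operator
to a single coordinate. Sec.~4 derives the algebraic curve from them, and
Sec.~5 constructs the group. Sec.~6 returns to the Kowalewski conditions and
determines the genus.

\section{Excerpts from Magri's paper}

Let $X_1,\dots,X_n$, with $n\ge2$, be commuting holomorphic vector fields
forming a basis on an $n$-dimensional leaf. Their times $z=(z_1,\dots,z_n)$
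are local coordinates, in which $X_k=\partial_k$. We write
$\nabla=(\partial_1,\dots,\partial_n)$ and $\partial_v=v\cdot\nabla$ for
$v\in\C^n$. All functions are given as holomorphic germs at a point $z_0$,
which we move slightly whenever a proper analytic subset has to be avoided.

Let $u_1,\dots,u_n$ be another system of coordinates, and put
$e_i=\partial z/\partial u_i$. Magri considers the torsionless tensor field
defined by $Me_i=u_ie_i$, and the deformed commutator
$[X,Y]_M=[MX,Y]+[X,MY]-M[X,Y]$. He proves that the separation coordinates of
a Liouville integrable system satisfy the first condition below. For $n=2$
the second condition is his criterion.

\begin{Lemma}\label{LC}
The following conditions, called the dual Levi Civita conditions, are
equivalent:
\begin{enumerate}
\item $[X_a,X_b]_M=0$ for all $a,b$;
\item the Hessian of each $u_k$ with respect to $z$ vanishes on $(e_i,e_j)$
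for $i\ne j$;
\item $z=z_0+\gamma_1(u_1)+\dots+\gamma_n(u_n)$ for some arcs $\gamma_i$ in
$\C^n$, vanishing at the initial values of the $u_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The third condition says that $e_{ij}:=\partial^2z/\partial u_i\partial u_j$
vanishes for $i\neq j$. Regard $M$ as the $\C^n$-valued 1-form
$\sum u_ie_i\,du_i$. Then $[X_a,X_b]_M=dM(X_a,X_b)$, and
$dM=\sum_{j<i}(u_i-u_j)e_{ij}\,du_j\wedge du_i$. Differentiating the identity
$u_k(z(u))=u_k$ twice gives
$\mathrm{Hess}\,u_k(e_i,e_j)=-du_k(e_{ij})$. Both equivalences follow.
\end{proof}

The Kowalewski conditions of \cite{Mag}, written on the roots $w_1,w_2$ of the
separating polynomial, are $\partial_2w_1=-w_2\partial_1w_1$ and
$\partial_2w_2=-w_1\partial_1w_2$. For $n$ functionally independent roots we
give the same name to the system
\begin{equation}\label{KC}
\sum_{k=1}^n\mu^{n-k}\,\partial_kw_i=\partial_1w_i\prod_{j\ne i}(\mu-w_j),
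\qquad i=1,\dots,n,
\end{equation}
required to hold identically in $\mu$. This is a weakly nonlinear system of
hydrodynamic type, and its local solution is known \cite{Fer}.

\begin{Lemma}\label{quad}
The conditions (\ref{KC}) hold if and only if there are functions $\psi_j$ of
one variable such that
\begin{equation}\label{Abel}
dz_k=\sum_{j=1}^n\frac{w_j^{\,n-k}\,dw_j}{\psi_j(w_j)},\qquad k=1,\dots,n.
\end{equation}
\end{Lemma}

\begin{proof}
Put $v(\mu)=(\mu^{n-1},\dots,1)$. The system says that $dw_i(v(w_j))=0$ for
$i\neq j$, that is, $\partial z/\partial w_j=v(w_j)/\psi_j$ for some functions
$\psi_j$. The vectors $v(w_j)$ are independent. So the equality of the mixed
derivatives of $z$ forces $\psi_j$ to depend on $w_j$ alone.
\end{proof}

By Lemma~\ref{LC} each separation coordinate satisfies
$\gamma_i'(u_i)\cdot\nabla u_i=1$. This equation does not involve the other
coordinates, and it is all that the next two sections use.

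\begin{Definition}
A germ $u$ is a \emph{separated coordinate} if
\begin{equation}\label{sep}
\varphi(u)\cdot\nabla u=1
\end{equation}
for some holomorphic germ $\varphi$ of one variable with values in $\C^n$. It
is \emph{effective} if $\partial_vu\not\equiv0$ for every constant $v\ne0$.
It is \emph{algebroid with $d$ branches} if it is algebraic of degree $d$ over
the field of meromorphic functions on $\C^n$.
\end{Definition}

Let $u$ be a separated coordinate, $u_0=u(z_0)$ and
$\gamma(b)=\int_{u_0}^b\varphi$. Let $\Theta$ be the germ of the hypersurface
$u=u_0$. Along the vector field $\varphi(u)\cdot\nabla$ the function $u$ is
the time, and therefore
\begin{equation}\label{transl}
u(h+\gamma(b))=b\qquad\text{for }h\in\Theta.
\end{equation}
So the level sets of $u$ are the translates of $\Theta$ along the arc
$\gamma$.

\section{Exploring the geometry of one coordinate}

In this section $u$ is an effective separated coordinate, algebroid with $d$
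branches, and $\Pi(z;b)=b^d+\cdots$ is its minimal polynomial. We turn the
local relation (\ref{transl}) into three global objects.

\paragraph{The surface $S$}
Let $\Lambda$ be the group of the vectors $\lambda$ such that
$\Pi(z+\lambda;b)=\Pi(z;b)$ identically.

\begin{Lemma}\label{field}
The group $\Lambda$ is discrete, and $\varphi(u)=\sum_{j<d}c_j(z)u^j$, where
the vectors $c_j$ are meromorphic on $\C^n$ and $\Lambda$-periodic.
\end{Lemma}

\begin{proof}
The group $\Lambda$ is closed. If it is not discrete it contains a real line
$\mathbb{R}v$. Then $\partial_v\Pi=0$, and so $\partial_vu=0$, which is
excluded.

The field generated by $u$ over the $\Lambda$-periodic meromorphic functions
is stable under differentiation. So it is enough to express $\varphi(u)$
rationally through the derivatives of $u$. The vector fields
$(\partial_ju)\partial_k-(\partial_ku)\partial_j$ annihilate $u$ and span the
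tangent spaces of $\Theta$. If $Z$ is a product of such fields, (\ref{sep})
gives $\varphi(u)\cdot Z\nabla u=0$, or $1$ for the empty product. We claim
that the vectors $(Z\nabla u)(z_0)$ span $\C^n$. Otherwise there is $v\ne0$
such that $\partial_vu$ vanishes to infinite order along $\Theta$ at $z_0$.
Then $v$ is tangent to $\Theta$, and by (\ref{transl}) to all the nearby level
sets, so that $\partial_vu\equiv0$. This proves the claim, and Cramer's rule
gives the required expression.
\end{proof}

Put $A=\C^n/\Lambda$. Let $\Delta\subset A$ be the union of the poles of the
$c_j$, the poles of the coefficients of $\Pi$, and the zeros of the
discriminant of $\Pi$. We may assume $z_0\notin\Delta$. The projection $\pi$
of
\[
Y=\{(z,b):\ z\in A\setminus\Delta,\ \Pi(z;b)=0\}
\]
onto $A\setminus\Delta$ is an unramified covering with $d$ sheets. It is
connected because $\Pi$ is irreducible. The germ $u$ is the function $b$ near
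the point $y_0=(z_0,u_0)$, and we call this function $u$ on the whole of $Y$.

The map $\Phi=\sum c_ju^j$ is holomorphic on $Y$. By analytic continuation it
satisfies $\Phi\cdot\nabla u=1$ and $d\Phi\wedge du=0$. Hence near each
$y\in Y$ we have $\Phi=\varphi_y(u)$, for a germ $\varphi_y$ at the point
$u(y)$. Let
\[
S=\{\varphi_y:\ y\in Y\},\qquad p:Y\to S,\quad p(y)=\varphi_y .
\]
As a connected open subset of the sheaf of holomorphic germs, $S$ is a Riemann
surface, and $p$ is a surjective submersion. The centre $b(P)$ of the germ $P$
is a local coordinate on $S$. The surface carries the $\C^n$-valued
differential $\omega=\varphi\,db$. We put $P_0=p(y_0)$.

Recall that a connected Riemann surface is \emph{parabolic} if every
subharmonic function on it that is bounded above is constant. Compact surfaces
are included.

\begin{Lemma}\label{par}
The periods of $\omega$ belong to $\Lambda$, and $S$ is parabolic.
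\end{Lemma}

\begin{proof}
Multiply $\Pi$ by a nonzero entire function so as to clear its denominators.
The identity $\Pi(h+\gamma(b);b)=0$, for $h\in\Theta$, can then be continued
along any loop in $S$. If $\lambda$ is the period of $\omega$ on the loop, we
get $\Pi(h+\gamma(b)+\lambda;b)=0$. By (\ref{transl}) this means
$\Pi(z+\lambda;u(z))=0$ near $z_0$. The minimal polynomial is unique, so
$\lambda\in\Lambda$.

Let $\rho\not\equiv-\infty$ be subharmonic and bounded above on $S$. The
maximum of $\rho\circ p$ on the fibres of $\pi$ is plurisubharmonic and
bounded above on $A\setminus\Delta$. It lifts and extends to $\C^n$, so it is
constant. Then $\rho\circ p$ attains its maximum on the connected manifold
$Y$, and $\rho$ is constant.
\end{proof}

Thus $\gamma$ continues to a holomorphic map $\gamma:S\to A$.

\paragraph{The involution $\iota$}
Put $\eta(y)=\pi(y)-\gamma(p(y))$ and
\[
W=\{(y,P)\in Y\times S:\ \eta(y)+\gamma(P)\notin\Delta\}.
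\]
This set contains the points $(y,p(y))$. It is the complement of a proper
analytic subset, and so it is connected. Define
\[
\sigma(y,P)=\big(\eta(y)+\gamma(P),\,b(P)\big),\qquad
\zeta(y,P)=\pi(y)+\gamma(P).
\]

\begin{Lemma}\label{inv}
The map $\iota(y,P)=(\sigma(y,P),\,p(y))$ is a holomorphic involution of $W$.
It preserves $\zeta$ and exchanges the points $P$ and $Q:=p(y)$.
\end{Lemma}

\begin{proof}
Near $(y_0,P_0)$, formula (\ref{transl}) says that $\sigma(y,P)\in Y$ and
$p(\sigma(y,P))=P$. Both statements extend to $W$ by the identity theorem.
They give $\eta(\sigma(y,P))=\eta(y)$. Since
$\eta(y)+\gamma(p(y))=\pi(y)\notin\Delta$, the point $\iota(y,P)$ belongs to
$W$, and $\sigma(\sigma(y,P),p(y))=y$. So $\iota^2$ is the identity. Finally
$\zeta=\eta(y)+\gamma(P)+\gamma(Q)$ is symmetric in $P$ and $Q$.
\end{proof}

The map $(\zeta,P)$ makes $Y\times S$ a $d$-sheeted unramified covering of the
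set of pairs $(z,P)$ with $z-\gamma(P)\notin\Delta$. Call such a pair
\emph{regular} if the $d$ points above it lie in $W$. Inside that set the
other pairs form a proper analytic subset. So the regular pairs are open and
dense in $A\times S$, and their projection $\Omega\subset A$ is open and
dense.

For $z\in\Omega$ let $S_z$ be the set of $P$ such that $(z,P)$ is regular. It
is obtained from $S$ by removing a discrete subset, and then a discrete subset
of what remains. Hence $S\setminus S_z$ is closed and countable. The smooth
curve
\[
\Sigma_z=W\cap\zeta^{-1}(z)
\]
has two maps $q_1=P$ and $q_2=Q=q_1\circ\iota$ to $S$. Each is a local
biholomorphism with at most $d$ points in every fibre, and is a $d$-sheeted
covering over $S_z$. In plain words, $\Sigma_z$ associates with $P$ the $d$
branches of $u$ at the point $z-\gamma(P)$, and this correspondence is
symmetric.

\paragraph{The operator $R_z$}
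Let $\mathcal H$ be the Hilbert space of square integrable holomorphic 1-forms
on $S$, with $\langle\alpha,\beta\rangle=i\int\alpha\wedge\bar\beta$. Near a
regular pair let $Q_1(z,P),\dots,Q_d(z,P)$ be the values of $Q$ on the $d$
sheets. They are distinct, because their centres are the roots of
$\Pi(z-\gamma(P);\cdot)$. For $z\in\Omega$ and $\alpha\in\mathcal H$ put
\[
R_z\alpha=q_{1*}q_2^*\alpha=\sum_{k=1}^dQ_k(z,\cdot)^*\alpha
\qquad\text{on }S_z .
\]
The Cauchy--Schwarz inequality gives $\|R_z\alpha\|\le d\,\|\alpha\|$.
Isolated singularities of a square integrable holomorphic form are removable,
and a nonempty countable closed set has an isolated point. So $R_z\alpha$
extends to $S$, and $R_z$ is a bounded operator on $\mathcal H$.

\begin{Lemma}\label{rigid}
The operator $R_z$ is locally constant in $z\in\Omega$.
\end{Lemma}

\begin{proof}
We have
$\langle R_z\alpha,\beta\rangle=i\int_{\Sigma_z}q_2^*\alpha\wedge
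\overline{q_1^*\beta}$. The involution exchanges $q_1$ and $q_2$, so $R_z$ is
self-adjoint.

Let $U\times V$ be a product of a ball and a disc consisting of regular pairs.
For $P\in V$, the value of $R_z\alpha/db$ at $P$ is holomorphic in $z\in U$.
The vectors of $\mathcal H$ representing these evaluations span a dense
subspace, since a form vanishing on $V$ is zero. As $\|R_z\|\le d$, the
function $\langle R_z\alpha,\alpha\rangle$ is a uniform limit of holomorphic
functions on $U$. It is holomorphic and real, hence constant. Polarization
completes the proof.
\end{proof}

The three objects combine in the following statement.

\begin{Proposition}\label{res}
There are distinct points $P_1,\dots,P_m$ of $S$, with $1\le m\le2d$, and
nonzero tangent vectors $t_k$ at $P_k$, such that $\sum_k\alpha(t_k)=0$ for
every $\alpha\in\mathcal H$.
\end{Proposition}

\begin{proof}
On a small product $U\times V$ as above, consider
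$\Psi(z,P)=\sum_k\int^{Q_k(z,P)}\alpha$. Its differential with respect to $P$
is $R_z\alpha$, which does not depend on $z$. Therefore
$\partial_v\Psi=\sum_k\alpha(\partial_vQ_k)$ does not depend on $P$. Fix
$(z,P)$ and choose $v$ with $\partial_vQ_1(z,P)\ne0$; this is possible because
$\nabla u$ does not vanish on $Y$. Take $P'\ne P$ close to $P$. Each
$Q_k(z,\cdot)$ is locally injective, so the $2d$ points $Q_k(z,P)$ and
$Q_k(z,P')$ are distinct. The nonzero vectors among $\partial_vQ_k(z,P)$ and
$-\partial_vQ_k(z,P')$ have the required property.
\end{proof}

\section{From the surface to the curve}

On a compact surface, Proposition~\ref{res} would be the condition for the
existence of a function with prescribed poles. We need the corresponding facts
for open surfaces. They belong to the theory developed in
\cite{Hei,Roy,Myr}, and we prove them in the form in which they are used.

Let $\mathcal B(\Sigma)$ be the set of meromorphic functions on a connected
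Riemann surface $\Sigma$ that have finitely many poles, and a finite Dirichlet
integral outside every neighbourhood of the poles. Poles and values are
counted with multiplicity.

\begin{Lemma}\label{royden}
There is a function $f\in\mathcal B(S)$ whose poles are the points
$P_1,\dots,P_m$ of Proposition~\ref{res}, all of them simple.
\end{Lemma}

\begin{proof}
Take $f_0$ with compact support, smooth away from the $P_k$, and equal to
$db(t_k)/(b-b(P_k))$ near $P_k$. The form $\beta=\bar\partial f_0$, extended
by zero at the $P_k$, is smooth with compact support. By Stokes' formula
$\int\beta\wedge\alpha$ is a constant multiple of $\sum\alpha(t_k)$, so it
vanishes for all $\alpha\in\mathcal H$. By Weyl's lemma, the orthogonal
complement of $\bar\partial C_c^\infty(S)$ among the square integrable
$(0,1)$-forms is $\overline{\mathcal H}$. Hence
$\beta=\lim\bar\partial g_j$ in $L^2$, with $g_j\in C_c^\infty(S)$.

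For compactly supported functions $\|\partial g\|=\|\bar\partial g\|$, so the
forms $dg_j$ converge in $L^2$. By the Poincar\'e inequality the $g_j$,
corrected by constants, converge locally in $L^2$ to a function $g$. It
satisfies $dg\in L^2$ and $\bar\partial g=\beta$, and so it is smooth. Take
$f=f_0-g$.
\end{proof}

\begin{Lemma}\label{heins}
Let $\Sigma$ be parabolic.
\begin{enumerate}
\item A nonconstant $f\in\mathcal B(\Sigma)$ with $m$ poles takes every value
at most $m$ times.
\item Let $F_1,F_2$ be meromorphic functions on $\Sigma$, each taking every
value at most $m$ times. Then they satisfy a nontrivial polynomial relation of
degree at most $2m$ in each variable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parabolicity is equivalent to the existence of compactly supported functions
$0\le\chi_j\le1$ with $\chi_j\to1$ and $\|d\chi_j\|\to0$ (see \cite{Gri}). The
function $f$ has finite spherical area. So for every smooth 1-form $\beta$ on
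$\PP^1$ the form $f^*\beta$ is square integrable, and
\[
\int f^*d\beta=\lim\int\chi_j\,f^*d\beta=-\lim\int d\chi_j\wedge f^*\beta=0 .
\]
It follows that the number of solutions of $f=c$ equals a constant $m'$ for
almost every $c$. Small discs around the poles contain exactly $m$ solutions
for every large $c$. Outside these discs $f$ has finite Euclidean area, so
$m'=m$. A value taken more than $m$ times would have a neighbourhood of such
values. This proves the first statement.

For the second, apply a M\"obius transformation to each $F_i$ so that $\infty$
is a value taken the largest number of times. All the large values are then
exhausted near the poles, so $F_i$ is bounded outside every neighbourhood of
them. Being of bounded valence, it has a finite Dirichlet integral there.
Hence a polynomial in $F_1,F_2$ of degree at most $2m$ in each variable
belongs to $\mathcal B(\Sigma)$, and has at most $4m^2$ poles. There are
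$(2m+1)^2>4m^2+1$ coefficients. So some nonzero polynomial gives a function
vanishing to order $4m^2+1$ at a point which is not a pole of $F_1$ or $F_2$.
By the first statement this function is zero. Undoing the M\"obius
transformations preserves the bound on the degrees.
\end{proof}

We can now prove the main result.

\begin{Proposition}\label{main}
Let $u$ be an effective and algebroid separated coordinate. Then there is a
change of coordinate $x=f(u)$ such that all the components of $d\gamma/dx$ are
algebraic functions of $x$. In other words, the differentials
$\varphi_k(u)\,du$ are Abelian differentials on one compact Riemann surface.
\end{Proposition}

\begin{proof}
Let $f$ be the function of Lemma~\ref{royden}. By Lemmas~\ref{par} and
\ref{heins} it takes every value at most $2d$ times. Move $z_0$ so that $f$ is
a local coordinate at $P_0$. Put $x=f\circ p$ near $z_0$ and $x_0=x(z_0)$, and
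parametrize the arc $\gamma$ by $\xi=f(P)$, with $\gamma(x_0)=0$. We study the
function
\[
g(z,\xi)=x(z-\gamma(\xi)),
\]
which is holomorphic near $(z_0,x_0)$.

Let $z\in\Omega$. A countable closed set is removable for subharmonic
functions that are bounded above, so $S_z$ is parabolic. Every component of
the finite covering $q_1^{-1}(S_z)$ is parabolic too, by taking the maximum on
the fibres as in Lemma~\ref{par}. On such a component $f\circ q_1$ and
$f\circ q_2$ take every value at most $2d^2$ times. By Lemma~\ref{heins} they
satisfy a relation of degree at most $N=4d^2$ in each variable. If $z$ is
close to $z_0$, then on a suitable open subset these two functions are $\xi$
and $g(z,\xi)$. So for a dense set of $z$ near $z_0$, the functions
$\xi^ag(z,\xi)^b$ with $0\le a,b\le N$ are linearly dependent as functions of
$\xi$.

The Taylor coefficients in $\xi$ of these $(N+1)^2$ functions form an infinite
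matrix with entries holomorphic in $z$. Its maximal minors vanish on a dense
set, hence identically. So $g$ is algebraic over $\mathcal K(\xi)$, where
$\mathcal K$ is the field of meromorphic germs at $z_0$. The meromorphic germs
in $(z,\xi)$ that are algebraic over $\mathcal K(\xi)$ form a field stable
under all the partial derivatives. Therefore
\begin{equation}\label{star}
(\partial^\nu x)(z-\gamma(\xi))\ \text{ is algebraic over }\mathcal K(\xi)
\text{ for every multi-index }\nu,
\end{equation}
and so is $\partial g/\partial\xi$. For $z$ outside a proper analytic subset,
the relations for $\nabla_zg$ and $\partial g/\partial\xi$ remain nontrivial
when $z$ is fixed. For these $z$ the functions are algebraic in $\xi$.

The coordinate $x$ is effective. So we can choose $n$ such points
$z^1,\dots,z^n$ at which the vectors $\nabla x(z^l)=\nabla_zg(z^l,x_0)$ are
linearly independent. The chain rule gives
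\[
\gamma'(\xi)\cdot\nabla_zg(z^l,\xi)=-\frac{\partial g}{\partial\xi}(z^l,\xi),
\qquad l=1,\dots,n .
\]
This is a linear system for $\gamma'(\xi)$ with algebraic coefficients and
nonzero determinant. Its solution is algebraic.
\end{proof}

Effectiveness cannot be omitted. If $\partial_vu=0$, one may add to
$\varphi(u)$ the vector $v$ times an arbitrary function of $u$ without
changing (\ref{sep}). For a complete system of coordinates take $u_1=z_1$ and
$u_2=z_2-F(z_1)$, with $F'(t)=e^{t^2}$. These entire functions satisfy the
dual Levi Civita conditions, with $\gamma_1'=(1,F')$. If $du_1$ and
$F'(u_1)\,du_1$ were Abelian differentials on one curve, $F'$ and $F''$ would
be algebraically dependent, and they are not.

\section{The algebraic group}

Proposition~\ref{main} gives one algebraic curve for each coordinate. We now
show that these curves lie in a common algebraic group.

We use the following form of Rosenlicht's theorem (\cite{Ros};
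\cite[Ch.~V]{Ser}). Let $\mathcal X$ be a compact Riemann surface and
$\mathfrak m\ge0$ a divisor. There are a connected commutative algebraic group
$J$ and a morphism $a:\mathcal X\setminus\mathrm{supp}\,\mathfrak m\to J$ with
two properties. The pull-back $a^*$ identifies the invariant 1-forms of $J$
with the differentials whose poles are bounded by $\mathfrak m$. The map $a$
is surjective on fundamental groups.

\begin{Proposition}\label{group}
Let $u_1,\dots,u_n$ be effective and satisfy the dual Levi Civita conditions.
The following properties are equivalent:
\begin{enumerate}
\item after changes of coordinate $u_i\mapsto f_i(u_i)$, all the $u_i$ are
algebroid;
\item $\C^n$ is the Lie algebra of a connected commutative algebraic group $G$
in which every arc $\exp\gamma_i$ lies on an algebraic curve.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume the second property, and take as coordinate on each curve a nonconstant
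rational function. The sum map from the product of the curves to $G$ is
dominant and generically finite. So the coordinates are algebraic over the
function field of $G$. Rational functions on $G$ pull back to meromorphic
functions on $\C^n$, and the first property follows.

Assume now the first property. Apply Proposition~\ref{main} to each
coordinate. We get $z=z_0+\sum\gamma_i(x_i)$ with algebraic $\gamma_i'$. The
rest of the proof has three steps.

\emph{Step 1: for all $i,j$ and generic $z$, the function
$x_j(z-\gamma_i(\xi))$ is algebraic in $\xi$.} The matrix
$(\partial_kx_i)$ is inverse to the matrix of the $\gamma_i'$. So all the
derivatives $\partial^\nu x_i$ are algebraic functions of $x_1,\dots,x_n$. For
a fixed $i$, some $n$ of them are functionally independent. Otherwise, near a
point where their rank is maximal, they would all be constant on a submanifold
of positive dimension. The function $x_i$ would have the same Taylor
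coefficients at all the points of this submanifold. It would then be invariant
under the translations joining these points, and it would not be effective.
Hence every $x_j$ is algebraic over the field generated by the
$\partial^\nu x_i$. Substitute $z-\gamma_i(\xi)$ for $z$ and use (\ref{star}).

\emph{Step 2: the group.} Let $\mathcal X_i$ be any compact Riemann surface of
algebraic functions of $x_i$ on which $\omega_i=d\gamma_i$ is meromorphic. Let
$J_i$ and $a_i$ be given by Rosenlicht's theorem for the polar divisor of
$\omega_i$, with $a_i$ vanishing at the initial point. On
$J=J_1\times\dots\times J_n$ there is a $\C^n$-valued invariant form $\ell$
with $a_i^*\ell=\omega_i$ for every $i$. Let $H$ be the largest connected
algebraic subgroup on which $\ell$ vanishes. It exists because the sum of two
such subgroups is another one. Put $G=J/H$. The form $\ell$ descends to a
linear map $\ell:\mathrm{Lie}\,G\to\C^n$.

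An irreducible algebraic curve in $J$ on which $\ell$ vanishes is contracted
in $G$. Indeed, the differences of its points generate a connected algebraic
subgroup, which is the image of a power of the curve under an alternating sum
(Chevalley's theorem). The form $\ell$ vanishes on this subgroup, which is
therefore contained in $H$.

\emph{Step 3: $\ell$ is an isomorphism.} Let $\hat a_i(x_i)$ be the logarithm
in $\mathrm{Lie}\,G$ of the arc $a_i$, so that $\ell(\hat a_i)=\gamma_i$. The
tangent vectors $\hat a_i'(\xi)$, for all $i$ and $\xi$, span
$\mathrm{Lie}\,G$. This is because a nonzero invariant form on $J_i$ has a
nonzero pull-back. Put $s(z)=\sum_j\hat a_j(x_j(z))$, so that
$\ell(s(z))=z-z_0$. By Step~1, for generic $z$ the arc
\[
\xi\longmapsto a_i(\xi)+\sum_ja_j\big(x_j(z-\gamma_i(\xi))\big)
\]
lies on an algebraic curve of $J$. The integral of $\ell$ along it is
constant, being equal to $\gamma_i(\xi)+(z-\gamma_i(\xi)-z_0)$. By Step~2,
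$\hat a_i(\xi)+s(z-\gamma_i(\xi))$ does not depend on $\xi$. By continuity
this holds for all $z$ near $z_0$. Differentiating, we obtain
\[
ds_{z'}\big(\gamma_i'(\xi)\big)=\hat a_i'(\xi)
\]
for all $i$, all $z'$ near $z_0$ and all $\xi$ near the initial value of
$x_i$. The initial vectors $\gamma_i'$ form a basis of $\C^n$, so $ds_{z'}$
does not depend on $z'$. Its image contains all the $\hat a_i'(\xi)$, so it is
surjective. Since $\ell\circ ds$ is the identity, $\ell$ is an isomorphism.
Under this isomorphism $\exp\gamma_i$ is an arc of the image of $a_i$ in $G$.
\end{proof}

Since $H$ is connected, $\pi_1(J)\to\pi_1(G)$ is surjective. So the loops on
the curves $\mathcal X_i$, with the poles of $\omega_i$ removed, generate
$\pi_1(G)$. This remark will be used to count the branches.

\section{Returning to the coordinates of Kowalewski}

For the Kowalewski conditions effectiveness is automatic, and one root
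controls the others.

\begin{Proposition}\label{kow}
Let $w_1,\dots,w_n$ be a functionally independent solution of (\ref{KC}), and
let $w_1$ be algebroid. Then all the roots are algebroid, and every $\psi_j$
in (\ref{Abel}) is an algebraic function. The quadratures (\ref{Abel}) are the
sum map of $n$ algebraic curves in a connected commutative algebraic group of
dimension $n$. Conversely, if they are such a sum map, the roots are
algebroid.
\end{Proposition}

\begin{proof}
By (\ref{KC}), the ratios $\partial_kw_i/\partial_1w_i$ are, up to sign, the
elementary symmetric functions of degrees $0,\dots,n-1$ of the roots other
than $w_i$. These functions are linearly independent, so $w_i$ is effective.
Taking $i=1$ shows that the other roots are algebraic over the derivatives of
$w_1$, hence algebroid. Proposition~\ref{group} gives the group. On the $j$-th
curve the invariant forms $dz_k$ are algebraic, and
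\begin{equation}\label{slope}
w_j=\frac{dz_{n-1}}{dz_n},\qquad \psi_j=\frac{dw_j}{dz_n}.
\end{equation}
So $w_j$ and $\psi_j$ are rational functions on that curve, and $\psi_j$ is
algebraic in $w_j$. The same formulas, with the first paragraph of the proof
of Proposition~\ref{group}, give the converse.
\end{proof}

From now on $n=2$. We call \emph{separation curves} the compact Riemann
surfaces of the algebraic functions $\psi_1(w)$ and $\psi_2(w)$. Let $G$ be a
two-dimensional connected commutative algebraic group. Let $C_1,C_2$ be closed
irreducible curves in $G$ on which the slope $dz_1/dz_2$ is not constant. By
(\ref{slope}) and Lemma~\ref{quad} they define an algebroid solution of the
Kowalewski conditions. We say that the pair is \emph{reduced} if:
\begin{itemize}
\item[(a)] $w_i$ and $\psi_i$ generate the function field of $C_i$, for
$i=1,2$;
\item[(b)] the loops on the normalizations of $C_1$ and $C_2$ generate
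$\pi_1(G)$.
\end{itemize}

\begin{Lemma}\label{count}
Every algebroid solution comes from a reduced pair. For a reduced pair, the
number of branches of $w_1$, and of $w_2$, is the number of points of
$C_1\cap(g-C_2)$ for generic $g\in G$. Condition (a) holds if neither curve is
invariant under a nonzero translation.
\end{Lemma}

\begin{proof}
In the proof of Proposition~\ref{group} take the separation curves as
$\mathcal X_i$. Then (a) follows from (\ref{slope}), and (b) from the remark
after that proof.

Over a Zariski open subset of $G$ the sum map $C_1\times C_2\to G$ is a
connected unramified covering. By (b) it remains connected when pulled back to
$\C^2$. So every sheet gives a branch of $w_1$. The germ of $w_1$ determines
$w_2=-\partial_2w_1/\partial_1w_1$, and then $\psi_1$ and $\psi_2$. By (a),
different sheets give different branches. The same argument applies to $w_2$.

Finally, suppose that $(w_i,\psi_i)$ takes the same value at two generic
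points of $C_i$. Then $\psi_i$ is the same function of $w_i$ near both points.
The two germs of $C_i$ thus differ by a translation, which preserves $C_i$.
\end{proof}

The genus is now a question of intersection theory. The use of the Hodge index
theorem for such questions is classical; for curves in abelian varieties see
\cite{Deb}.

\begin{Proposition}\label{genus}
Consider the functionally independent solutions of the Kowalewski conditions
with $n=2$ for which $w_1$ is algebroid with $d$ branches. The largest genus
of their separation curves is
\[
2\ \text{ for }d=2,3,\qquad 5\ \text{ for }d=4,\qquad
\tfrac12(d-1)(d-2)\ \text{ for }d=1\text{ and }d\ge5 .
\]
\end{Proposition}

\begin{proof}
Take a reduced pair. By symmetry it is enough to bound the geometric genus
$p_g$ of $C_1$. The group $G$ has a smooth projective equivariant
compactification $\bar G$ \cite{Ser2}. Let $C$ and $C'$ be the closures of
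$C_1$ and $-C_2$.

The points common to all the translates of $C$ form a finite invariant set, so
they are fixed by $G$. The action lifts to the blow-up of such a point.
Blowing up lowers $C^2$, which stays nonnegative because $C$ moves. After
finitely many blow-ups there are no such points, either for $C$ or for $C'$. A
generic translate of either curve then avoids any given finite set. In
particular a generic translate of $C'$ meets $C$ only inside $G$, and it does
so transversally. Lemma~\ref{count} gives $C\cdot C'=d$.

The slopes are not constant, so each curve meets its generic translate. Hence
$C^2\ge1$ and $C'^2\ge1$. The bivector $X_1\wedge X_2$ extends to $\bar G$ and
vanishes exactly on $\bar G\setminus G$. So the canonical class $K$ satisfies
$K\cdot C\le0$ and $K\cdot C'\le0$. Moreover $K\cdot C=0$ only if
$C\subset G$.

\emph{The case $C'^2=1$.} By adjunction the arithmetic genus of $C'$ is $0$ or
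$1$. The fields $X_1,X_2$ define sections of the line bundle
$\mathcal O(C')|_{C'}$, of degree one. They are independent, because no
invariant field is tangent to $C'$. On an integral curve of arithmetic genus
one, a line bundle of degree one has only one independent section. So $C'$ is
a smooth rational curve of self-intersection one. Its linear system is then a
birational morphism onto $\PP^2$ \cite[V.4.3]{BHPV}. This morphism maps $C$
birationally onto a plane curve of degree $d$, and
\begin{equation}\label{b1}
p_g\le\tfrac12(d-1)(d-2).
\end{equation}

\emph{The case $C'^2\ge2$.} Adjunction and the Hodge index theorem give
\begin{equation}\label{b2}
2p_g-2\le C^2+K\cdot C\le C^2\le d^2/C'^2\le d^2/2 .
\end{equation}
Thus $d\ge2$ and $p_g\le1+d^2/4$. For odd $d=2k+1$ we claim that
$p_g\le k(k+1)$. Otherwise (\ref{b2}) forces $K\cdot C=0$, $C^2=2k(k+1)$ and
$C'^2=2$. Then $G$ is generated by a complete curve, and so it is an abelian
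surface. The class $E=C-kC'$ has $E^2=0$ and $E\cdot C'=1$. Such a class is
numerically a positive multiple of a fibre of a homomorphism from $G$ onto an
elliptic curve. Since $E\cdot C'=1$, this homomorphism has degree one on $C'$.
So $C'$ is a translate of an elliptic subgroup, and its slope is constant.
This contradiction proves the claim.

For $d=2,3,4,5$ the second case gives the bounds $2,2,5,6$. For $d\ge5$ its
bound does not exceed (\ref{b1}). This proves the upper estimate.

\emph{The bounds are attained.} In each of the following examples no nonzero
translation preserves either curve, and the loops on $C_2$ generate
$\pi_1(G)$. So Lemma~\ref{count} applies.
\begin{itemize}
\item Take $G=(\C^*)^2$ and $C_2=\{x^{-1}+y^{-1}=1\}$, and let $C_1$ be a
general plane curve of degree $d$. The curves $g-C_2$ are general lines. So
there are $d$ branches, and equality holds in (\ref{b1}).
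\item Take the Jacobian of a curve of genus two, with $C_2$ a theta divisor
$\theta$. Let $C_1$ be $\theta$, or a general member of $|2\theta|$. We obtain
$(d,p_g)=(2,2)$ and $(4,5)$.
\item Take a simple Jacobian surface with real multiplication by
$\mathbb Z[\epsilon]$, where $\epsilon=(1+\sqrt5)/2$ (see \cite{BL}). Put
$C_2=\theta$ and $C_1=\epsilon^*\theta$. Since $\epsilon$ is an automorphism,
$p_g=2$, while $d=\mathrm{Tr}(\epsilon^2)=3$.\qedhere
\end{itemize}
\end{proof}

The fundamental equation of Kowalewski is quadratic, and its coefficients are
Abelian functions of the two times. Her coordinates therefore have two
branches, and her curve has the largest genus that two branches allow. The
eight-valued coordinates of the Clebsch system are covered by the same
statements. In both examples the algebraic nature of the quadratures follows
from the separability conditions and from the behaviour of the coordinates in
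the complex times.

One limitation should be stated. Our hypothesis concerns the $n$ commuting
flows together, whereas Kowalewski imposed meromorphy in the physical time
only. We do not know whether Proposition~\ref{kow} remains true when the roots
are assumed to be algebroid along that single flow.

\end{document}
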